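\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ri}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mean}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[A priori bounds for the Lugiato-Lefever equation]{A short proof of a priori bounds and global
bifurcation for the Lugiato-Lefever equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mandel and Reichel proved that the $2\pi$-periodic solutions of $-da''=(\ri-\zeta)a+|a|^2a-\ri f$ are
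bounded uniformly in the detuning $\zeta$, that they are constant for large $|\zeta|$, and that global
continua of nonconstant solutions bifurcate from the constant ones. We give short proofs of these
results. The a priori bound follows by testing the equation with $\bar a$, $\bar a-f$ and $1$. The
argument does not depend on the sign of $d$, and it lowers the bound from order $|f|^3|d|^{-1}$ to order
$f^2|d|^{-1/2}$. The bifurcation theorems follow from a change of parameter and one $2\times2$
determinant. One auxiliary assertion of Mandel and Reichel, a bound on the number of bifurcation points,
is false for some $d>0$. We give a counterexample and a corrected bound.
\end{abstract}

\maketitle

\section{Introduction}

Frequency combs in a ring resonator are described by solutions $a=a_1+\ri a_2$ of the stationary
Lugiato-Lefever equation \cite{LL}
\begin{equation}\label{LL}
  -da''=(|a|^2-\zeta)a+\ri(a-f),\qquad a\in C^2(\R;\C)\ \ 2\pi\text{-periodic}.
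\end{equation}
The real parameters are the dispersion $d\neq0$, the detuning $\zeta$ and the forcing $f$. Constant
solutions are called trivial. This note is concerned with the size of the nontrivial solutions, the
parameters for which they can exist, and their bifurcation from the trivial ones.

\subsection{Mathematical context and main results}

Local bifurcation for the Lugiato-Lefever equation has been studied through center manifolds and normal
forms, see \cite{MOT,Godey}. The global theory is due to Mandel and Reichel \cite{MR}, and it rests on
an a priori bound. Our main purpose is to prove this bound by a shorter argument. We then treat the
other three theorems of \cite{MR}. Results of \cite{MR} are quoted as they are stated and numbered in
the arXiv version, and none of them is used in our proofs. Throughout we write
\[
  p:=\frac{\pi^2f^2}{|d|},\qquad M:=|f|\sqrt{1+p},\qquad
  \gamma:=\begin{cases}36pf^2,&d>0,\\ 36pf^2+f^2(1+12p)^2,&d<0.\end{cases}
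\]

\begin{theorem}\label{T1}
Let $d\neq0$ and $f,\zeta\in\R$. If $a$ solves \eqref{LL} then
\begin{equation}\label{bound}
  \|a\|_\infty\le\frac{M}{\max\{1,\dist(\zeta,[0,f^2])-pf^2\}}
  \le\frac{|f|(1+12p)}{\max\{1,-\zeta\sign(d)-\gamma\}}.
\end{equation}
\end{theorem}

\noindent{\bf Remark.} The last expression is the bound of \cite[Theorem~1]{MR}. The middle one is of
lower order for large $p$, and it decays both for $\zeta\to\infty$ and for $\zeta\to-\infty$.

\medskip

The second result contains \cite[Theorem~2]{MR}.

\begin{theorem}\label{T2}
Let $d\neq0$ and $f,\zeta\in\R$. If \eqref{LL} has a nonconstant solution then $M\ge1$ and
$\dist(\zeta,[0,f^2])\le pf^2+M$. In particular $\zeta_*\le\sign(d)\zeta\le\zeta^*$, where
\[
  \zeta_*:=-\gamma-\sqrt6\,|f|(1+12p),\qquad \zeta^*:=6f^2(1+12p)^2 .
\]
\end{theorem}

We turn to bifurcation. For fixed $f$ the trivial solutions $(a,\zeta)$ form a curve $\hat\Gamma_f$, and
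for fixed $\zeta$ the trivial solutions $(a,f)$ form a curve $\tilde\Gamma_\zeta$. By
Lemma~\ref{trivial} below they are given by
\begin{align*}
  \hat\Gamma_f:&\quad a=\frac{f}{1+\ri w},\quad \zeta=\rho+w,\quad\text{with }
    \rho=f^2(1-t^2),\ \ w=\frac{t}{\sqrt{1-t^2}},\ \ |t|<1,\\
  \tilde\Gamma_\zeta:&\quad a=\frac{f}{1+\ri(\zeta-s^2)},\quad f=s\sqrt{1+(\zeta-s^2)^2},\quad s\in\R.
\end{align*}
The terminology is that of \cite{MR}. A point on one of these curves is a \emph{bifurcation point} if it
is a limit in $L^\infty\times\R$ of nontrivial solutions. A solution is \emph{synchronized} if
$a'(0)=a'(\pi)=0$, or equivalently if it is even. A \emph{global continuum} emanating from a point of
the curve is a closed connected subset of the closure of the nontrivial synchronized solutions which
contains that point and is unbounded or contains a second point of the curve. We write
$\N=\{1,2,\dots\}$.

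\begin{theorem}\label{T3}
Let $d\neq0$ and $f\in\R$. For $|f|<1$ there is no bifurcation point on $\hat\Gamma_f$. For $|f|\ge1$
the following holds.
\begin{itemize}
\item[(i)] At every bifurcation point one has $|t|\le\sqrt{1-f^{-2}}$ and, for some $k\in\N$ and
$\sigma\in\{-1,1\}$,
\begin{equation}\label{bif3}
  dk^2=\rho-w-r,\qquad r:=\sigma\sqrt{\rho^2-1}.
\end{equation}
\item[(ii)] The number of bifurcation points is at most $\hat k(f)$ if $d<0$ and at most $2\hat k(f)$ if
$d>0$, where
\[
  \hat k(f):=2|d|^{-1/2}\big(f^2+\sqrt{f^2-1}+\sqrt{f^4-1}\big)^{1/2}.
\]
\item[(iii)] Suppose that $t,k,\sigma$ satisfy \eqref{bif3} and
\begin{itemize}
\item[(S)] $-k^2+2d^{-1}(\rho-w)\neq j^2$ for all $j\in\N\setminus\{k\}$,
\item[(T)] $D:=2f^2t(\rho-r)-r(1-t^2)^{-3/2}\neq0$.
\end{itemize}
Then a bounded global continuum emanates from this point and meets $\hat\Gamma_f$ at a second point.
Near the first point it is a curve of synchronized $\frac{2\pi}{k}$-periodic solutions, nontrivial
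except at the point itself.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks.} (a) Parts (i) and (iii) contain the corresponding parts of
\cite[Theorem~4]{MR}. There (S) is also required for $j=0$, and (T) asks that a longer expression be
nonzero. That expression is a multiple of $D$, see \eqref{factor}.

\smallskip

(b) In \cite[Theorem~4(ii)]{MR} the bound $\hat k(f)$ is asserted for both signs of $d$. This is the
only assertion of the four theorems that we do not recover, and it is false: for $d=f=20$ we have
$\hat k(f)<13$, but there are at least $14$ bifurcation points, see Section~\ref{sec:ill}.

\begin{theorem}\label{T4}
Let $d\neq0$, $\zeta\in\R$ and $\nu_k:=\zeta+dk^2$.
\begin{itemize}
\item[(i)] At every bifurcation point on $\tilde\Gamma_\zeta$ one has, for some $k\in\N$ and
$\sigma\in\{-1,1\}$,
\begin{equation}\label{bif4}
  \nu_k\ge\sqrt3,\qquad 3s^2=2\nu_k-\sigma\sqrt{\nu_k^2-3}.
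\end{equation}
\item[(ii)] For $d<0$ there are at most $4\big(|d|^{-1}(\zeta-\sqrt3)_+\big)^{1/2}$ bifurcation points.
\item[(iii)] Suppose that $s,k,\sigma$ satisfy \eqref{bif4} and
\begin{itemize}
\item[(S)] $-k^2+\frac23d^{-1}\big(\zeta+4dk^2-2\sigma\sqrt{\nu_k^2-3}\big)\neq j^2$ for all
$j\in\N\setminus\{k\}$,
\item[(T)] $\nu_k\neq\sqrt3$.
\end{itemize}
Then a global continuum emanates from this point. Near the point it is a curve of synchronized
$\frac{2\pi}{k}$-periodic solutions, nontrivial except at the point itself.
\end{itemize}
\end{theorem}

\noindent{\bf Remark.} This contains \cite[Theorem~5]{MR}, where (S) includes $j=0$ and (T) has two
further conditions. In Theorems~\ref{T3} and~\ref{T4} the continuum can also be chosen to consist
entirely of $\frac{2\pi}{k}$-periodic solutions.

\subsection{Further mathematical results}

The proof of the a priori bound in \cite{MR} studies the function $g=|a|^2-fa_1$. It uses $\int g=0$,
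differentiates the equation to reach $d\|a'\|_2^2=\int g|a|^2$, and estimates $g$ through $g'$. The
dependence on $\zeta$ requires another identity and separate arguments for $d>0$ and $d<0$.
G\"artner, Mandel and Reichel \cite{GMR} adapted this scheme to nonlinear damping and brought in the
pointwise inequality $g\ge-f^2/4$. Gasmi, Jahnke, Kirn and Reichel \cite{GJKR} adapted it to traveling
waves with nonconstant forcing, and for \eqref{LL} they obtain the bound $|f|(1+2p)$. These are the
closest proofs known to us, and both treat more general equations than we do.

We take the two identities for $g$ from \cite{MR} and the inequality $g\ge-f^2/4$ from \cite{GMR}.
What we add is the following. The test function $\bar a-f$ gives the gradient identity in one line. The
quantity to be estimated is the deviation of $|a|^2$ from its mean, so that neither a derivative nor a
primitive of $g$ is needed. Finally, the mean of the equation gives the decay in $\zeta$ for both signs
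of $d$ at once. The idea of differentiating the equation to prove Theorem~\ref{T2} is from \cite{MR},
but we need no resolvent estimate.

For the bifurcation results we follow \cite{MR} in applying the theorems of \cite{CR,Rab} to even
functions. In \cite{MR} the turning points of the trivial curves produce artificial branches.
Mandel \cite{Mandel} dealt with this by a global bifurcation theorem for general trivial curves, based
on linear changes of coordinates. We use an explicit nonlinear change of parameter, after which the
classical theorems apply directly. The computations with kernels and adjoint kernels in \cite{MR} are
replaced by the standard fact that a simple zero of a determinant gives transversality.

\subsection{Structure of the paper}

Section~\ref{sec:setup} fixes the notation and introduces the new parameter. Theorems~\ref{T1}
and~\ref{T2} are proved in Section~\ref{sec:bounds}, which needs only the first paragraph of
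Section~\ref{sec:setup}. Theorems~\ref{T3} and~\ref{T4} are proved in Section~\ref{sec:bif}.
Section~\ref{sec:ill} contains the counterexample and Section~\ref{sec:concl} some closing comments.

\section{Mathematical setup}\label{sec:setup}

We write $\mean{u}=\frac1{2\pi}\int_0^{2\pi}u\,dx$ and $\rho=|a|^2$. Solutions of \eqref{LL} are smooth
by the equation. We identify $\C$ with $\R^2$, and determinants are those of real linear maps.

\medskip

Let $H$ be the real Hilbert space of even $2\pi$-periodic functions in $H^1_{\rm loc}(\R;\C)$. We
replace the bifurcation parameter by $\lambda\in\R$ as follows:
\begin{equation}\label{param}
\begin{aligned}
  &\text{(a) for fixed $f$:}&& \zeta=\lambda+\mean{|a|^2},\\
  &\text{(b) for fixed $\zeta$:}&& f=\lambda\sqrt{1+(\zeta-\mean{|a|^2})^2}.
\end{aligned}
\end{equation}
The maps $(a,\lambda)\mapsto(a,\zeta)$ and $(a,\lambda)\mapsto(a,f)$ are diffeomorphisms of
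$H\times\R$ which, like their inverses, preserve bounded sets. We may therefore prove the bifurcation
theorems in the variables $(a,\lambda)$. With \eqref{param} inserted, \eqref{LL} reads
\[
  E(a,\lambda):=-da''+(\zeta-\ri-|a|^2)a+\ri f=0 .
\]
In these variables the trivial curves have no turning points.

\begin{lemma}\label{trivial}
For each $\lambda\in\R$ the map $E(\cdot,\lambda):\C\to\C$ has exactly one zero $a_\lambda$. Its
derivative $A_0(\lambda)$ at $a_\lambda$ has positive determinant. The zeros form the curve
$\hat\Gamma_f$ with $w=\lambda$ in case {\rm(a)} and the curve $\tilde\Gamma_\zeta$ with $s=\lambda$ in
case {\rm(b)}.
\end{lemma}

\begin{proof}
For constant $a$ put $\omega=\zeta-|a|^2$. Then
\[
  E(a,\lambda)=(\omega-\ri)\Big(a-\frac{f}{1+\ri\omega}\Big).
\]
In case (a) we have $\omega=\lambda$. Hence $a_\lambda=f/(1+\ri\lambda)$,
$|a_\lambda|^2=f^2/(1+w^2)=f^2(1-t^2)$ and $\det A_0=1+\lambda^2$.

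In case (b) we have $f/(1+\ri\omega)=\lambda e^{-\ri\arctan\omega}$. A zero therefore has modulus
$|\lambda|$, which determines $\omega=\zeta-\lambda^2$ and then the zero itself. Moreover
$A_0=(\omega-\ri)(I-N)$ with $N\alpha=2\ri(1+\omega^2)^{-1}a_\lambda\Re(\bar a_\lambda\alpha)$. Since
$N^2=0$, we get $\det A_0=1+\omega^2$.
\end{proof}

\section{Proof of Theorem~\ref{T1} and Theorem~\ref{T2}}\label{sec:bounds}

\noindent{\em Proof of Theorem~\ref{T1}:} Let $m:=\mean{\rho}$ and $\delta:=\|\rho-m\|_\infty$, so that
$\|a\|_\infty^2\le m+\delta$. Put
\[
  g:=\Re\big(a(\bar a-f)\big)=\rho-fa_1=|a-f/2|^2-f^2/4.
\]

\noindent{\em Step 1: Testing with $\bar a$.} Multiply \eqref{LL} by $\bar a$ and take the mean. The
imaginary part gives $\mean{g}=0$. Since $\mean{|a|}\le\sqrt m$, we obtain
\begin{equation}\label{s1}
  m=f\mean{a_1},\qquad \sqrt m\le|f|,\qquad \mean{|a-f/2|^2}=f^2/4 .
\end{equation}

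\noindent{\em Step 2: Testing with $\bar a-f$.} The term $\ri(a-f)$ now drops out of the real part.
Using $\mean{g}=\mean{\rho-m}=0$ we find
\[
  d\mean{|a'|^2}=\mean{(\rho-\zeta)g}=\mean{(\rho-m)g}=\mean{(\rho-m)|a-f/2|^2}.
\]
By \eqref{s1} this yields $|d|\mean{|a'|^2}\le\delta f^2/4$. The periodic function $\rho$ takes the
value $m$, so $\delta\le\frac12\int_0^{2\pi}|\rho'|\,dx\le2\pi\mean{|a||a'|}$. Hence
$\delta^2\le4\pi^2m\mean{|a'|^2}\le pm\delta$, that is,
\begin{equation}\label{s2}
  \delta\le pm\qquad\text{and}\qquad\|a\|_\infty\le\sqrt{1+p}\,\sqrt m .
\end{equation}

\noindent{\em Step 3: Testing with $1$.} The real part of the mean of \eqref{LL} is
$\mean{(\rho-\zeta)a_1}=\mean{a_2}$. Multiplying by $f$ and using \eqref{s1} and \eqref{s2} we get
\[
  |\zeta-m|\,m=\big|f\mean{(\rho-m)a_1-a_2}\big|\le|f|(\delta+1)\sqrt m\le pf^2m+|f|\sqrt m .
\]
Thus $(|\zeta-m|-pf^2)\sqrt m\le|f|$. Together with $m\in[0,f^2]$ this shows
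\[
  \max\{1,\dist(\zeta,[0,f^2])-pf^2\}\,\sqrt m\le|f|,
\]
and the first inequality in \eqref{bound} follows from \eqref{s2}. The second one holds because
$M\le|f|(1+12p)$ and because $\dist(\zeta,[0,f^2])\ge\max\{-\zeta,\zeta-f^2\}$ implies
\begin{equation}\label{compare}
  \dist(\zeta,[0,f^2])-pf^2\ge-\zeta\sign(d)-\gamma .
\end{equation}
This completes the proof.\qed

\medskip

\noindent{\em Proof of Theorem~\ref{T2}:} If $a$ is nonconstant then $u=a'\not\equiv0$ solves
\begin{equation}\label{lin}
  -du''+(\zeta-2|a|^2-\ri)u-a^2\bar u=0 .
\end{equation}
Testing with $\bar u$ and taking the imaginary part gives
$\mean{|u|^2}=-\Im\mean{a^2\bar u^2}\le\|a\|_\infty^2\mean{|u|^2}$. So $\|a\|_\infty\ge1$, and
\eqref{bound} yields $M\ge1$ and $\dist(\zeta,[0,f^2])\le pf^2+M$. Consequently
$|\zeta|\le M^2+M\le2M^2\le\zeta^*$, and by \eqref{compare} also
$-\zeta\sign(d)\le\gamma+M\le-\zeta_*$.\qed

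\section{Proof of Theorem~\ref{T3} and Theorem~\ref{T4}}\label{sec:bif}

We first reduce both theorems to the study of the zeros of explicit functions $\Delta_k(\lambda)$. Then
we locate these zeros, count them, and interpret the conditions (S) and (T).

\subsection{Functional analytical framework}

We use two classical results. Part (a) below is the theorem of Rabinowitz \cite{Rab} in its form for a
change of index, see \cite[Theorem~II.3.3]{Kie} or \cite[Theorem~1]{Mandel}. Part (b) is the theorem of
Crandall and Rabinowitz \cite{CR}.

\begin{theorem}\label{classical}
Let $X$ be a real Hilbert space and let $F:X\times\R\to X$ be smooth, with $F(0,\lambda)=0$ for all
$\lambda$ and with $(b,\lambda)\mapsto b-F(b,\lambda)$ compact. Put $L(\lambda)=F_b(0,\lambda)$ and let
$\mathcal S$ be the closure of the set of zeros of $F$ with $b\neq0$.
\begin{itemize}
\item[(a)] Let $L(\lambda)$ be invertible for $\lambda\neq\lambda_0$ near $\lambda_0$, and let
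$n(\lambda)$ be the number of its negative eigenvalues, counted with algebraic multiplicity. If
$(-1)^{n(\lambda)}$ changes at $\lambda_0$, then $(0,\lambda_0)\in\mathcal S$, and the component of this
point in $\mathcal S$ is unbounded or contains some $(0,\lambda_1)$ with $\lambda_1\neq\lambda_0$.
\item[(b)] Let $\ker L(\lambda_0)=\spann\{\varphi\}$ and $L'(\lambda_0)\varphi\notin\ran L(\lambda_0)$.
Then near $(0,\lambda_0)$ the set $\mathcal S$ is a $C^1$-curve $(\tau\varphi+\psi(\tau),\lambda(\tau))$
with $\psi(\tau)\perp\varphi$, $\psi(0)=\psi'(0)=0$ and $\lambda(0)=\lambda_0$.
\end{itemize}
\end{theorem}

The operator $R=(-d\partial_x^2-\ri)^{-1}$ is compact on the algebra $H$. Hence
\[
  F(b,\lambda):=RE(a,\lambda)=a+R\big((\zeta-|a|^2)a+\ri f\big),\qquad a=a_\lambda+b,
\]
satisfies the general assumptions of Theorem~\ref{classical}. By Lemma~\ref{trivial}, its zeros with
$b\neq0$ are exactly the nonconstant synchronized solutions.

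For $k\ge1$ the derivative of $\mean{|a|^2}$ at a constant vanishes in the directions $\alpha\cos(kx)$,
$\alpha\in\C$. So \eqref{param} does not affect these modes, and
\[
  L(\lambda)[\alpha\cos(kx)]=(dk^2-\ri)^{-1}(A_k(\lambda)\alpha)\cos(kx)\qquad(k\ge0),
\]
where $A_0$ is as in Lemma~\ref{trivial} and
\[
  A_k(\lambda)\alpha=(dk^2+\zeta-2\rho-\ri)\alpha-a_\lambda^2\bar\alpha\qquad(k\ge1).
\]
Here $\zeta$ and $\rho=|a_\lambda|^2$ are evaluated on the trivial curve. The map
$\alpha\mapsto u\alpha+v\bar\alpha$ has determinant $|u|^2-|v|^2$, so
\begin{equation}\label{Delta}
  \Delta_k(\lambda):=\det A_k(\lambda)=(dk^2+\zeta-2\rho)^2+1-\rho^2\qquad(k\ge1).
\end{equation}
These functions are real analytic, and they are positive for large $k$, locally uniformly in $\lambda$.

\begin{proposition}\label{reduction}
Consider the trivial solution with parameter $\lambda_0$.
\begin{itemize}
\item[(i)] If it is a bifurcation point then $\Delta_k(\lambda_0)=0$ for some $k\in\N$.
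\item[(ii)] If $\Delta_k$ changes sign at $\lambda_0$ and $\Delta_j(\lambda_0)\neq0$ for all
$j\in\N\setminus\{k\}$, then a global continuum emanates from it.
\item[(iii)] If moreover $\Delta_k'(\lambda_0)\neq0$, then near this point the continuum is a curve of
$\frac{2\pi}k$-periodic solutions, nontrivial except at the point itself.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let nonconstant solutions $a^{(n)}$ converge to the trivial solution, together with their
parameters. Their derivatives, normalized in $L^\infty$, solve \eqref{lin} and are therefore bounded in
$C^2$. A subsequence converges to a solution $u\neq0$ of \eqref{lin} with $a=a_{\lambda_0}$ and
$\mean u=0$. For some $k\ge1$ the coefficient of $\cos(kx)$ or $\sin(kx)$ in $u$ is nonzero, and it lies
in $\ker A_k(\lambda_0)$.

(ii) For an invertible real $2\times2$ matrix the parity of the number of negative eigenvalues is given
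by the sign of the determinant. The operator $L(\lambda)$ is block diagonal, the factors
$(dj^2-\ri)^{-1}$ have positive determinant, and $\det A_0>0$. For $\lambda\neq\lambda_0$ near
$\lambda_0$ it follows that $L(\lambda)$ is invertible and
$(-1)^{n(\lambda)}=\prod_{j\ge1}\sign\Delta_j(\lambda)$. Exactly one factor changes at $\lambda_0$, so
Theorem~\ref{classical}(a) applies.

(iii) Choose $\alpha,\beta\in\R^2$ with $A_k(\lambda_0)\alpha=0$ and $\det(\alpha,\beta)=1$.
Differentiating $\Delta_k=\det(A_k\alpha,A_k\beta)$ gives
\[
  0\neq\Delta_k'(\lambda_0)=\det\big(A_k'(\lambda_0)\alpha,A_k(\lambda_0)\beta\big).
\]
Hence $A_k(\lambda_0)$ has rank one and $A_k'(\lambda_0)\alpha$ is not in its range. All other blocks
are invertible, so Theorem~\ref{classical}(b) applies with $\varphi=\alpha\cos(kx)$. The proofs of (ii)
and (iii) work equally in the subspace of $\frac{2\pi}k$-periodic functions in $H$, where only multiples
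of $k$ occur. The local curve obtained there lies in the one obtained in $H$ and has the same parameter
$\tau$, so the two coincide near $\tau=0$.
\end{proof}

\subsection{The possible bifurcation points}

{\it In Theorem~\ref{T3}:} Put $z=w+dk^2$. Since $\zeta=\rho+w$, formula \eqref{Delta} becomes
\begin{equation}\label{Delta3}
  \Delta_k=(z-\rho)^2+1-\rho^2=z^2-2\rho z+1,\qquad \rho=\frac{f^2}{1+w^2}=f^2(1-t^2).
\end{equation}
This vanishes if and only if $\rho\ge1$ and $z=\rho-r$ for some $\sigma$, which is \eqref{bif3}. The
inequality $\rho\ge1$ means $|f|\ge1$ and $|t|\le\sqrt{1-f^{-2}}$.

\medskip

\noindent{\it In Theorem~\ref{T4}:} Here $\rho=s^2$ and
\begin{equation}\label{Delta4}
  \Delta_k=3s^4-4\nu_ks^2+\nu_k^2+1,
\end{equation}
which vanishes if and only if \eqref{bif4} holds for some $\sigma$. By Proposition~\ref{reduction}(i),
part (i) of both theorems follows, as does the absence of bifurcation from $\hat\Gamma_f$ for $|f|<1$.

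\subsection{Counting the bifurcation points}

{\it In Theorem~\ref{T3}:} At a zero of $\Delta_k$ we have $1\le\rho\le f^2$ and $w^2\le f^2-1$, so
\eqref{bif3} gives $k\le\hat k(f)/2$. With $\mu=dk^2$, a zero of \eqref{Delta3} satisfies $z>0$ and
\[
  2f^2=\big(1+(z-\mu)^2\big)\Big(z+\frac1z\Big)=z^3-2\mu z^2+(2+\mu^2)z-2\mu+\frac{1+\mu^2}{z}.
\]
This equation has at most four solutions. For $\mu<0$ it has at most two, because the right-hand side
is then strictly convex on $(0,\infty)$. This proves (ii).

\medskip

\noindent{\it In Theorem~\ref{T4}:} Each $k$ gives at most four values of $s$. For $d<0$ the inequality
$\nu_k\ge\sqrt3$ forces $k^2\le|d|^{-1}(\zeta-\sqrt3)_+$. This proves (ii).

\subsection{Simplicity and transversality}

If $\Delta_k=0$ then \eqref{Delta} gives
\[
  \Delta_j=\Delta_j-\Delta_k=d^2(j^2-k^2)\big(j^2+k^2-2d^{-1}(2\rho-\zeta)\big).
\]
On $\hat\Gamma_f$ we have $2\rho-\zeta=\rho-w$. On $\tilde\Gamma_\zeta$ we have
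$3(2\rho-\zeta)=\zeta+4dk^2-2\sigma\sqrt{\nu_k^2-3}$ by \eqref{bif4}. So in both theorems (S) says that
$\Delta_j\neq0$ for all $j\in\N\setminus\{k\}$.

Differentiating \eqref{Delta3} and \eqref{Delta4} at a zero we obtain, respectively,
\begin{align*}
  \frac{d\Delta_k}{dt}&=2(z-\rho)(1-t^2)^{-3/2}+4f^2tz=2D,\\
  \frac{d\Delta_k}{ds}&=4s(3s^2-2\nu_k)=-4\sigma s\sqrt{\nu_k^2-3}.
\end{align*}
Since $dw/dt>0$, and since $s\neq0$ at a zero of \eqref{Delta4}, in both theorems (T) says that
$\Delta_k'\neq0$. Proposition~\ref{reduction} now gives the global continuum and the local curve. For
fixed $f$, Theorems~\ref{T1} and~\ref{T2} bound all nontrivial solutions $(a,\zeta)$ in
$L^\infty\times\R$, hence by \eqref{LL} in $H\times\R$. In Theorem~\ref{T3} the continuum is therefore
bounded and must contain a second point of $\hat\Gamma_f$. This proves part (iii) of both
theorems.\qed

\medskip

\noindent{\bf Remark.} Using $(\rho+r)(\rho-r)=1$ and $\rho=f^2(1-t^2)$ one finds
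\begin{equation}\label{factor}
\begin{aligned}
  \big(2t^2\rho-(\rho+r)\big)D={}&4f^6t^3(1-t^2)^2+f^4(1-t^2)^{1/2}-2tf^2-(1-t^2)^{-3/2}\\
  &-r\big(4f^4t^3(1-t^2)+f^2(2t^2-1)(1-t^2)^{-1/2}\big).
\end{aligned}
\end{equation}
Condition (T) of \cite[Theorem~4]{MR} states that the right-hand side is nonzero, so it implies
$D\neq0$.

\section{Illustration}\label{sec:ill}

We show that for $d>0$ the bound $2\hat k(f)$ in Theorem~\ref{T3}(ii) cannot in general be replaced by
$\hat k(f)$. The count in \cite{MR} allows two points for each $k$, whereas four can occur. Let
$d=f=20$, so that $\hat k(f)<2\sqrt{41}<13$. By \eqref{Delta3}, $\Delta_k$ has the sign of
\[
  P_k(w)=(1+w^2)(1+z_k^2)-800z_k,\qquad z_k=w+20k^2 .
\]
For $k=1,\dots,6$ we have $20\le20k^2\le720$ and hence $P_k(0)<0$. Since $P_k\to\infty$ as
$|w|\to\infty$, each of these polynomials changes sign at least twice. The values
\[
  P_1(-20)=401,\quad P_1(-19)=-76,\quad P_1(-10)=2201,\quad P_1(0)=-15599
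\]
show that $P_1$ changes sign four times. This makes at least $14$ sign changes.

No two of the functions $\Delta_k$, $k\in\N$, have a common zero. Indeed, at a common zero of $\Delta_k$
and $\Delta_j$ with $k<j$, the numbers $z_k<z_j$ would be the roots of $z^2-2\rho z+1$. Then $0<z_k<1$
and $2\rho=z_k+z_j>60$. But $z_k<1$ gives $w<-19$ and so $\rho=400/(1+w^2)<2$, a contradiction. By
Proposition~\ref{reduction}(ii), the curve $\hat\Gamma_f$ therefore carries at least $14>\hat k(f)$
distinct bifurcation points.

\section{Conclusions}\label{sec:concl}

The a priori theory of \eqref{LL} reduces to the inequality
$\||a|^2-\mean{|a|^2}\|_\infty\le p\mean{|a|^2}$ and the mean of the equation. For large $|f|$ and small
$|d|$ it confines the nontrivial solutions to $\|a\|_\infty=O(f^2|d|^{-1/2})$ and
$|\zeta|=O(f^4|d|^{-1})$, compared with $O(|f|^3|d|^{-1})$ and $O(f^6d^{-2})$ in \cite{MR}. We do not
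claim that these orders are optimal. Our method does not decide whether the continua of
Theorem~\ref{T4} are bounded, a question left open in \cite{MR}.

\end{document}
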